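\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Integrability of orthogonal projections]{Integrability of orthogonal projections, without the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Od}{\mathcal{O}(d)}
\newcommand{\spt}{\operatorname{spt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Let $0<n<d$, and let $\mu$ be a compactly supported $s$-Frostman measure on $\R^d$ with $s>n$. D\k{a}browski, Orponen, and Villa proved that the orthogonal projections of $\mu$ to $n$-planes satisfy
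\[
\int_{\G(d,n)}\|\pi_V\mu\|_{L^p(V)}^p\,d\gamma_{d,n}(V)<\infty,\qquad 1\le p<\frac{2d-n-s}{d-s}.
\]
We give a short, self-contained proof, which consists of integrating one pointwise inequality. It uses no Fourier transform, no interpolation theorem, and no decomposition of $\mu$. The argument also gives a weak-type estimate at the endpoint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the higher integrability of projections of fractal measures. For integers $0<n<d$, let $\G(d,n)$ be the set of $n$-dimensional subspaces of $\R^d$, with its invariant probability measure $\gamma_{d,n}$. If $\mu$ is a finite Borel measure on $\R^d$, then $\|\mu\|$ is its total mass, and $\pi_V\mu$ is its image under the orthogonal projection to $V\in\G(d,n)$. We identify an absolutely continuous measure with its density, and all other measures have infinite $L^p$ norm by convention.

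\begin{question}
Assume that $\mu$ has compact support, and $\mu(B(x,r))\lesssim r^s$ for some $s>n$. How large can we take $p$, and still guarantee that
\begin{equation}\label{e:question}
\int_{\G(d,n)}\|\pi_V\mu\|_{L^p(V)}^p\,d\gamma_{d,n}(V)<\infty?
\end{equation}
\end{question}

The case $p=2$ of \eqref{e:question} belongs to the classical projection theory of Marstrand \cite{Mar}, Kaufman \cite{Ka}, and Mattila \cite{Ma75}. D\k{a}browski, Orponen, and Villa \cite[Theorem 1.2]{DOV} went beyond this exponent, and used the result to study Furstenberg sets and the sum-product problem. Our purpose is to give an elementary proof of their theorem, in the following quantitative form.

\begin{thm}\label{t:main}
Let $0<n<d$ and $n<s\le d$. Let $\mu$ be a Radon measure on $\R^d$ such that $\spt\mu\subset B(1)$, and $\mu(B(x,r))\le C_Fr^s$ for all $x\in\R^d$ and $r>0$. Then,
\begin{equation}\label{e:main}
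\int_{\G(d,n)}\|\pi_V\mu\|_{L^p(V)}^p\,d\gamma_{d,n}(V)\lesssim_{d,p,s}C_F^{p-1}\|\mu\|,\qquad 1\le p<p_*:=\frac{2d-n-s}{d-s}.
\end{equation}
\end{thm}

Here $p_*=\infty$ if $s=d$. A dilation yields \eqref{e:question} for any compact support. The exponent $p_*$ cannot be increased when $s\ge d-1$, see \cite[Example 1.3]{DOV}. For $s<d-1$, the optimal range is larger, and was recently found by Yi \cite[Theorem 1.6]{Yi}.

\begin{remark}
The right hand side of \eqref{e:main} is at most $C_F^p$. This is the bound which the proof in \cite[Section 3]{DOV} provides. The statement there has $C_F$ in place of $C_F^p$, but multiplying $\mu$ by a large constant shows that the power is necessary.
\end{remark}

\begin{remark}
The earlier proofs known to us are all Fourier analytic. The one in \cite{DOV} applies Stein's interpolation theorem to a family of operators built from complex powers of the Laplacian, and needs the H\"ormander--Mihlin theorem. Liu \cite[Section 10]{Liu} found another proof by analytic interpolation. Li and Liu \cite[Section 2]{LL} gave a more direct one, which also covers fractal sets of directions. It combines the analytic continuation of Riesz potentials, an energy estimate for these potentials, Falconer's $L^2$ estimate \cite{Fa}, and the three lines lemma.

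One may also trade complex analysis for a Littlewood--Paley decomposition, in the manner of \cite{HLS,Yi}. Each piece is then bounded in $L^\infty$ by estimating the measure of tubes and summing Schwartz tails, and in $L^2$ by Plancherel's theorem, polar coordinates over $\G(d,n)$, and the average decay of $\hat\mu$. After this, one interpolates, and sums over the pieces. The proof below also plays a tube bound against a second moment. However, the two are combined at each point separately, and the second moment is computed exactly, by Fubini's theorem and a change of variables.
\end{remark}

\begin{remark}
Both of our lemmas have classical antecedents. The choice of a point-dependent radius in Lemma \ref{l:pointwise} is Hedberg's device \cite{He}, and we use it as in the short proof of the fractional Sobolev inequality usually attributed to Brezis. Once integrated, the lemma is a Sobolev inequality refined by a Morrey norm. For such inequalities, see Palatucci and Pisante \cite{PP}, and Van Schaftingen \cite{VS}. Lemma \ref{l:identity} is the physical space counterpart of the Sobolev estimate for projections which goes back to Falconer \cite{Fa}. Its proof adds a translation parameter to the potential theoretic argument in \cite[Theorem 9.7]{Ma95}. Our contribution is the observation that these two facts imply Theorem \ref{t:main}, and that both can be proved from scratch in a few lines.
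\end{remark}

\subsection{Outline of the paper}
Let $D_h$ be the difference operator of order $d$ and step $h$. After routine reductions, the entire proof is
\[
\int\|\pi_V\mu\|_{L^p(V)}^p\,d\gamma_{d,n}(V)\lesssim\int\!\!\int_V\!\int_V\frac{|D_h(\pi_V\mu)(u)|^2}{|h|^t}\,dh\,du\,d\gamma_{d,n}(V)=c\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^t},
\]
for a suitable $t\in(n,s)$. The inequality holds for each fixed $V$ and $u$, because a function which is much larger at $u$ than on average near $u$ must have large differences there. The equality comes from expanding the square.

Section \ref{s:prelim} sets up notation, and Section \ref{s:proof} contains the proof. Section \ref{s:endpoint}, which is not needed for Theorem \ref{t:main}, records a weak-type estimate for $p=p_*$.

\section{Preliminaries}\label{s:prelim}

By $A\lesssim_\alpha B$ we mean that $A\le CB$ with $C$ depending only on $\alpha$. Balls are closed, $B(r):=B(0,r)$, and $\fint$ is an average with respect to Lebesgue measure. The Riesz energy of $\mu$ is $I_t(\mu):=\iint|x-y|^{-t}\,d\mu(x)\,d\mu(y)$.

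Let $dg$ be the Haar probability measure on the orthogonal group $\Od$, and let $\pi_g(x)\in\R^n$ consist of the first $n$ coordinates of $g^{-1}x$. The plane $V=g(\R^n\times\{0\})$ has distribution $\gamma_{d,n}$, and $\pi_g\mu$ is an isometric copy of $\pi_V\mu$. We may therefore integrate over $\Od$ in place of $\G(d,n)$. If $\mu\in C_c(\R^d)$, then $\pi_g\mu$ has the density
\[
f_g(u):=\int_{\R^{d-n}}\mu(g(u,v))\,dv,\qquad u\in\R^n,
\]
which is continuous and compactly supported as a function of $(g,u)$.

In the coordinates $(h,\sqrt{1-|h|^2}\,e)$, where $h\in\R^n$, $|h|<1$, and $e\in S^{d-n-1}$, the surface measure on $S^{d-1}$ is $(1-|h|^2)^{(d-n-2)/2}\,dh\,de$. So, for a fixed unit vector $z$, the random vector $\pi_g(z)$ has the probability density
\[
w(h):=c_{d,n}(1-|h|^2)^{(d-n-2)/2}\quad\text{for }|h|<1,\qquad w(h):=0\quad\text{for }|h|\ge1.
\]
For general $z\ne0$, the density is $|z|^{-n}w(h/|z|)$. We will only use that $w$ is integrable, and smooth in the open unit ball.

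Finally, for a function $f$ on $\R^n$, write $\tau_hf(u):=f(u+h)$, and
\[
D_hf(u):=(1-\tau_h)^df(u)=\sum_{j=0}^db_jf(u+jh),\qquad b_j:=(-1)^j\binom dj.
\]
Note that $b_0=1$ and $\sum_j|b_j|=2^d$.

\section{$L^p$ estimates for projections}\label{s:proof}

\subsection{A pointwise inequality}
The first lemma is about a single function on $\R^n$.

\begin{lemma}\label{l:pointwise}
Let $a,K>0$, and let $f\colon\R^n\to[0,\infty)$ be a continuous function with
\begin{equation}\label{e:averages}
\fint_{B(u,r)}f\le Kr^{-a},\qquad u\in\R^n,\ r>0.
\end{equation}
Let $p>2$ and $t:=n+(p-2)a$. Then,
\[
f(u)^p\lesssim_{d,p}K^{p-2}\int_{\R^n}\frac{|D_hf(u)|^2}{|h|^t}\,dh,\qquad u\in\R^n.
\]
\end{lemma}

\begin{proof}
For $j\ge1$, the average of $f(u+jh)$ over $h\in B(r)$ is $\fint_{B(u,jr)}f\le Kr^{-a}$. Hence,
\begin{equation}\label{e:lower}
\fint_{B(r)}D_hf(u)\,dh\ge f(u)-2^dKr^{-a},\qquad r>0.
\end{equation}
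We may assume that $f(u)>0$, and choose $r$ so that $2^dKr^{-a}=f(u)/2$. By Cauchy--Schwarz,
\[
f(u)^2\le4\fint_{B(r)}|D_hf(u)|^2\,dh\lesssim_n r^{t-n}\int_{\R^n}\frac{|D_hf(u)|^2}{|h|^t}\,dh.
\]
This is the claim, since $r^{t-n}=(r^a)^{p-2}=(2^{d+1}K/f(u))^{p-2}$.
\end{proof}

\subsection{An identity for the Riesz energy}
Next, we integrate the upper bound from Lemma \ref{l:pointwise} in the case $f=f_g$.

\begin{lemma}\label{l:identity}
Let $n<t<d$. There is a finite constant $c=c(d,n,t)$ such that, for all non-negative $\mu\in C_c(\R^d)$,
\[
\int_{\Od}\int_{\R^n}\int_{\R^n}\frac{|D_hf_g(u)|^2}{|h|^t}\,dh\,du\,dg=c\,I_t(\mu).
\]
\end{lemma}

\begin{proof}
Consider the image of $\mu\times\mu\times dg$ under $(x,y,g)\mapsto\pi_g(x-y)$. Computing its density first with $g$ fixed, and then with $(x,y)$ fixed, we find
\begin{equation}\label{e:correlation}
\int_{\Od}\int_{\R^n}f_g(u)f_g(u+h)\,du\,dg=\iint w\Big(\frac h{|x-y|}\Big)\frac{d\mu(x)\,d\mu(y)}{|x-y|^n}
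\end{equation}
for almost every $h\in\R^n$. The formula also holds for $h=0$, as one sees by averaging over $h\in B(\epsilon)$ and letting $\epsilon\to0$. Indeed, the left hand side is continuous in $h$. On the right, dominated convergence applies, because $\sup_{\rho>0}\fint_{B(\rho)}w<\infty$ and $I_n(\mu)<\infty$.

Expanding the square, and applying \eqref{e:correlation} to each term, we get for almost every $h$
\begin{equation}\label{e:square}
\int_{\Od}\int_{\R^n}|D_hf_g(u)|^2\,du\,dg=\iint W\Big(\frac h{|x-y|}\Big)\frac{d\mu(x)\,d\mu(y)}{|x-y|^n},
\end{equation}
where
\[
W(h):=\sum_{i,j=0}^db_ib_j\,w((i-j)h)=D_hD_{-h}w(0).
\]
For $|h|\le1/(2d)$, this is a difference of order $2d$ taken inside $B(1/2)$, where $w$ is smooth. Thus $|W(h)|\lesssim_d|h|^{2d}$ for these $h$. Moreover, $W$ is the sum of a constant (the terms $i=j$) and an integrable function. Since $n<t<d$, it follows that
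\[
c:=\int_{\R^n}W(h)|h|^{-t}\,dh
\]
converges absolutely. Now integrate \eqref{e:square} against $|h|^{-t}\,dh$. By Fubini's theorem and the substitution $h=|x-y|h'$, the right hand side becomes $c\,I_t(\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:conclusion}
We start with the reductions. Dividing $\mu$ by $C_F$, we may assume that $C_F=1$, and then $\|\mu\|\le1$. We may assume that $s<d$, since the hypothesis for $s=d$ implies it for every $s\in(n,d)$, and $p_*\to\infty$ as $s\to d$. We may assume that $p>2$, since $p_*=2+(s-n)/(d-s)>2$, and $f^p\le f+f^q$ for $f\ge0$ and $1\le p\le q$.

We may also assume that $\mu\in C_c(\R^d)$, if we allow $\spt\mu\subset B(2)$. Indeed, convolution with a standard mollifier $\varphi_\epsilon$ preserves the total mass and the Frostman condition. The formula
\[
\|\pi_g\mu\|_p=\sup\Big\{\int\psi\circ\pi_g\,d\mu:\psi\in C_c(\R^n),\ \|\psi\|_{p/(p-1)}\le1\Big\}
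\]
shows that $\|\pi_g\mu\|_p\le\liminf_{\epsilon\to0}\|\pi_g(\mu*\varphi_\epsilon)\|_p$, so \eqref{e:main} passes to the limit by Fatou's lemma.

Now set $a:=\min\{n,d-s\}>0$. Since $\|\mu\|\le1$, we have $\fint_{B(u,r)}f_g\lesssim_dr^{-n}$ for all $r>0$. For $r\le1$, we also have $\fint_{B(u,r)}f_g\lesssim_dr^{s-d}$, because the tube $\pi_g^{-1}(B(u,r))\cap B(2)$ is covered by $\lesssim_dr^{n-d}$ balls of radius $r$, each of measure at most $r^s$. Together, these bounds show that every $f_g$ satisfies \eqref{e:averages}, with $K$ depending only on $d$.

Since $2<p<p_*$, the number $t:=n+(p-2)a$ lies in $(n,s)$. Lemmas \ref{l:pointwise} and \ref{l:identity} give
\[
\int_{\Od}\|f_g\|_p^p\,dg\lesssim_{d,p,s}I_t(\mu)=\int\!\!\int_0^\infty\frac{t\,\mu(B(x,r))}{r^{t+1}}\,dr\,d\mu(x)\le\frac s{s-t}\|\mu\|,
\]
where the last step used $\mu(B(x,r))\le\min\{r^s,1\}$. This proves Theorem \ref{t:main}. \qed

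\section{The endpoint estimate}\label{s:endpoint}

If the radius in \eqref{e:lower} is kept fixed, the same computation gives information at $p=p_*$.

\begin{proposition}
Let $\mu$ be as in Theorem \ref{t:main}, with $n<s<d$. Then,
\[
\int_{\G(d,n)}\mathcal H^n(\{u\in V:\pi_V\mu(u)>\lambda\})\,d\gamma_{d,n}(V)\lesssim_{d,s}C_F^{p_*-1}\|\mu\|\,\lambda^{-p_*},\qquad\lambda>0.
\]
\end{proposition}

\begin{proof}
By homogeneity, let $C_F=1$. For $\lambda\le1$, Markov's inequality suffices, so let $\lambda>1$. By Theorem \ref{t:main}, for almost every $g$ we have $\pi_g\mu\in L^1(\R^n)$, and therefore $\pi_g(\mu*\varphi_\epsilon)=\pi_g\mu*\pi_g\varphi_\epsilon\to\pi_g\mu$ in $L^1(\R^n)$. The measure of $\{f>\lambda\}$ is lower semicontinuous in $f\in L^1$, so Fatou's lemma again lets us replace $\mu$ by $\mu*\varphi_\epsilon$.

Take $a$ and $K$ from Section \ref{s:conclusion}, and define $r$ by $2^dKr^{-a}=\lambda/2$. If $f_g(u)>\lambda$, then \eqref{e:lower} and Cauchy--Schwarz give $\lambda^2\le4\fint_{B(r)}|D_hf_g(u)|^2\,dh$. The properties of $W$ found in the proof of Lemma \ref{l:identity} imply that $\fint_{B(\rho)}|W|\lesssim_d\min\{1,\rho^{2d}\}$ for all $\rho>0$. We apply \eqref{e:square}, and split the integral into the regions $2^{k-1}r<|x-y|\le2^kr$:
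\begin{align*}
\lambda^2\int_{\Od}\mathcal H^n(\{f_g>\lambda\})\,dg
&\lesssim_d\iint\min\Big\{1,\frac{r^{2d}}{|x-y|^{2d}}\Big\}\frac{d\mu(x)\,d\mu(y)}{|x-y|^n}\\
&\lesssim_d\|\mu\|\sum_{k\in\mathbb Z}\min\{1,2^{-2dk}\}(2^kr)^{s-n}\lesssim_{d,s}\|\mu\|\,r^{s-n}.
\end{align*}
Finally, $r^{s-n}\lesssim_{d,s}\lambda^{-(s-n)/a}\le\lambda^{2-p_*}$, since $\lambda>1$ and $a\le d-s$.
\end{proof}

\end{document}
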